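\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[The sharp threshold in the Li--Lin problem]{A short proof of the sharp threshold in the Li--Lin problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper concerns positive solutions $u\in H^1_0(\Om)$ of
\[
-\Delta u=|x|^{-s_2}u^{2^*(s_2)-1}-\la|x|^{-s_1}u^{p-1}
\]
on a bounded domain whose boundary passes through $0$ and is $C^{1,\alpha}$ near that point. Here $0\le s_1<s_2<2$ and $2^*(s_2)<p<2^*(s_1)$. He and Lv recently showed that $p=2^*(s_1)-\frac{2\alpha}{N-2}$ is a sharp threshold. Below it, negative $\alpha$-mean curvature at $0$ gives a solution for every $\la>0$. At and above it, there is no solution for large $\la$. We derive both statements, under the original hypotheses, from one inequality for the energy along an explicit family of linear operators on $H^1_0(\Om)$. Applied to a path, the inequality yields a bounded Palais--Smale sequence at the given $\la$. Applied to a solution, it bounds $\la$. The proof needs no blow-up analysis, no monotonicity trick, no approximating problems and no boundary regularity of solutions.
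\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Om$ be a bounded domain in $\R^N$, $N\ge3$, whose boundary contains the origin. With $2^*(s)=\frac{2(N-s)}{N-2}$, fix exponents
\[
0\le s_1<s_2<2,\qquad q:=2^*(s_2)<p<2^*(s_1).
\]
The Li--Lin problem asks for which $\la>0$ there is a weak solution of
\begin{equation}\label{eq:P}
-\Delta u=|x|^{-s_2}u^{q-1}-\la|x|^{-s_1}u^{p-1},\qquad u>0\ \text{in}\ \Om,\qquad u\in H^1_0(\Om).\tag{$P_\la$}
\end{equation}
The supremum of these $\la$ is denoted by $\la^*$, with $\la^*=0$ if there are none.

The question goes back to Li and Lin \cite{LL}. Since $p>q$, the Ambrosetti--Rabinowitz condition fails, and the usual proof that Palais--Smale sequences are bounded breaks down. Assuming negative mean curvature at $0$, Cerami, Zhong and Zou \cite{CZZ} found solutions for small $\la$, and for almost every $\la$ when $p<2^*(s_1)-\frac2{N-2}$. Tang and Tang \cite{TT} showed that $\la^*$ is finite at the endpoint $p=2^*(s_1)$. He and Lv \cite{HL} then located the exact threshold in $p$. To state their theorem, put
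\[
a:=\frac{N-2}2,\qquad\theta:=a\big(2^*(s_1)-p\big)>0,\qquad c_p:=\frac\theta p,\qquad p_\sharp(\alpha):=2^*(s_1)-\frac{2\alpha}{N-2},
\]
so that $p<p_\sharp(\alpha)$ means $\theta>\alpha$. The hypotheses on $\partial\Om$ are local.
\begin{itemize}[leftmargin=3.2em]
\item[$(H_\alpha)$] In suitably rotated coordinates, $\Om$ coincides near $0$ with $\{x_N>h(x')\}$, where $h\in C^{1,\alpha}(\R^{N-1})$, $0<\alpha\le1$, and $h$ and $\nabla h$ vanish at $0$.
\item[$(D_\alpha)$] As $x'\to0$, one has $h-h_{1+\alpha}=o(|x'|^{1+\alpha})$ and $\nabla(h-h_{1+\alpha})=o(|x'|^\alpha)$ for some $(1+\alpha)$-homogeneous $h_{1+\alpha}\in C^1(\R^{N-1}\setminus\{0\})$.
\end{itemize}
The average of $h_{1+\alpha}$ over $S^{N-2}$ is called the $\alpha$-mean curvature and is written $H_\alpha(0)$.

\begin{theorem}[He--Lv {\cite[Theorem 1.1]{HL}}]\label{thm:main}
Let $\Om$ satisfy $(H_\alpha)$.
\begin{enumerate}[label=(\roman*)]
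\item Suppose also that $(D_\alpha)$ holds with $H_\alpha(0)<0$. For $p<p_\sharp(\alpha)$, problem \eqref{eq:P} is solvable for all $\la>0$.
\item For $p\ge p_\sharp(\alpha)$, the number $\la^*$ is finite, whatever the curvature.
\end{enumerate}
\end{theorem}

If $\partial\Om$ is $C^{1,1}$ near $0$ and twice differentiable at $0$, then $(H_1)$ and $(D_1)$ hold, and $H_1(0)=\frac{\Delta h(0)}{2(N-1)}$ has the sign of the mean curvature in the convention of \cite{CZZ}. When this sign is negative, the theorem therefore says that $\la^*=\infty$ exactly when $p<2^*(s_1)-\frac2{N-2}$.

The proof in \cite{HL} rests on a pointwise bound for all solutions, obtained by blow-up and Liouville theorems. It is combined with the monotonicity trick \cite{J2} for (i) and with barriers for (ii). Two papers of Tang and Lv have since removed the blow-up analysis in part. In \cite{TL1} they prove (ii), also for sign-changing solutions, from boundary regularity, a localized Pohozaev inequality and a weighted energy estimate. In \cite{TL2} they recover (i) for $\alpha=1$ on globally $C^2$ domains. That argument uses regularity theory, a Keller--Osserman bound, a Pohozaev identity, the monotonicity trick and a limit of subcritical problems.

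All these proofs estimate exact solutions. For (i) one must then solve nearby problems first and pass to a limit. We estimate the energy of an \emph{arbitrary} function instead. The dilation $u\mapsto(1+t)^au((1+t)\,\cdot)$ multiplies the absorption term of the energy by $(1+t)^{-\theta}$ and leaves the other two terms unchanged. We bend it so that it acts on $H^1_0(\Om)$, at the price of errors with weight $|x|^\alpha$, and we offset these errors by a multiplier. The outcome is Proposition \ref{prop:main}, which gives both parts of the theorem directly. The mountain pass argument is run once, at the given $\la$, and no solution of \eqref{eq:P} is ever differentiated on $\partial\Om$.

Several ingredients come from earlier work. The vector field in Lemma \ref{lem:dil} and the weighted estimate in Lemma \ref{lem:weight} are those of \cite{TL1}, so our proof of (ii) is a version of theirs without the regularity theory. Corollary \ref{cor:AR} is an analogue, for arbitrary functions, of the energy bound for solutions in \cite{TL2}. Moving almost optimal paths by maps close to the identity, in order to bound a Palais--Smale sequence, is an idea found in \cite{AS,J1} and in abstract form in \cite{GuR}. Comparing a solution with its one-sided dilations replaces the Pohozaev identity in \cite{RS}. Lemma \ref{lem:level} condenses the test function computation of \cite{HL}, and the compactness argument below the half-space level is the usual one \cite{GK,CZZ}. What is new is the inequality of Proposition \ref{prop:main} on the whole space $H^1_0(\Om)$, and its use for both parts. Besides textbook material, we quote only the classical properties of the half-space extremal listed in \eqref{eq:W} and \eqref{eq:decay}.

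\section{Preliminaries}\label{sec:pre}

From now on $(H_\alpha)$ is in force. Functions in $H^1_0(\Om)$ are extended by zero, and $\|u\|=\|\nabla u\|_2$. For a bounded weight $f$ let
\[
D(u;f)=\int f|\nabla u|^2,\qquad A(u;f)=\int f\,\frac{u_+^p}{|x|^{s_1}},\qquad B(u;f)=\int f\,\frac{u_+^q}{|x|^{s_2}},
\]
and $E=D+\la A+B$. We omit $f$ when $f=1$. The energy is
\[
I_\la(u)=\frac12D(u)+\frac\la pA(u)-\frac1qB(u).
\]
The exponents satisfy
\begin{equation}\label{eq:exp}
2a=N-2,\qquad aq=N-s_2,\qquad ap=N-s_1-\theta .
\end{equation}
For $0\le s<2$, the H\"older, Sobolev and Hardy inequalities give
\begin{equation}\label{eq:HS}
\int|x|^{-s}|u|^{2^*(s)}\le C\big\|u/|x|\big\|_2^{s}\,\|u\|^{2^*(s)-s}\le C\|u\|^{2^*(s)}.
\end{equation}
Hence $I_\la$ is $C^1$ on $H^1_0(\Om)$, and $A$ is weakly sequentially continuous because $p<2^*(s_1)$. The solutions of \eqref{eq:P} are exactly the nonzero critical points of $I_\la$. Indeed, testing with $u_-$ shows that a critical point is nonnegative. Inside $\Om$ the equation is subcritical with smooth coefficients, so interior regularity and the strong maximum principle apply.

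Multiplying $h$ by a cut-off function at a small scale, we can arrange that, for some $r\in(0,1]$ and $K>0$,
\begin{equation}\label{eq:h}
\begin{gathered}
\Om\cap B_{2r}=\{x_N>h(x')\}\cap B_{2r},\\
|\nabla h(x')|,\ \frac{|h(x')|}{|x'|}\ \le\ \min\Big\{K|x'|^\alpha,\frac12\Big\}\qquad\text{for all}\ x'\ne0.
\end{gathered}
\end{equation}
Fix $\zeta\in C_c^\infty(B_r)$ with $0\le\zeta\le1$ and $\zeta=1$ near $0$, and set
\[
\om(x)=\min\{|x|,r\}^\alpha .
\]
By Hardy's inequality, multiplication by $\om$ or $\sqrt\om$ is bounded on $H^1_0(\Om)$. Unless we indicate otherwise, constants depend only on $\Om$ and the exponents, and not on $\la$, $u$ or $t$.

\begin{lemma}[cf.\ \cite{TL1}]\label{lem:weight}
There is $\kappa_0\in(0,1]$ such that, for all $u\in H^1_0(\Om)$,
\[
Q:=\int\nabla u\cdot\nabla(\om u)\ge\kappa_0\int\om\Big(|\nabla u|^2+\frac{u^2}{|x|^2}\Big).
\]
\end{lemma}

\begin{proof}
Let $v=\sqrt\om\,u$ and $Z=\int_{B_r}v^2/|x|^2$. Then $Q=\|v\|^2-\frac{\alpha^2}4Z$. Since $\frac\alpha2\le a$, Hardy's inequality along rays shows that the radial part of $\nabla v$ contributes at least $\frac{\alpha^2}4Z$ to $\|v\|^2$. By \eqref{eq:h}, $v$ vanishes on $B_r\cap\{x_N<-\frac12|x'|\}$. So, by Poincar\'e's inequality on spheres, the tangential part contributes at least $Z/C$. Thus $Z\le CQ$, and then $\|v\|^2\le CQ$. Finally $\om(|\nabla u|^2+u^2/|x|^2)\le2(|\nabla v|^2+v^2/|x|^2)$, and we apply Hardy's inequality to $v$.
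\end{proof}

The next lemma takes the place of regularity theory.

\begin{lemma}\label{lem:crit}
Let $u$ be a critical point of $I_\la$ and let $R>0$. There is a constant $C'$, depending also on $u$ and $R$, such that
\[
I_\la(u+w)\ge I_\la(u)-C'\big\|w/|x|\big\|_2^2\qquad\text{whenever}\ \|w\|\le R .
\]
\end{lemma}

\begin{proof}
We use $I_\la'(u)w=0$, the convexity of $A$ and Taylor's formula for $B$, followed by H\"older's inequality and \eqref{eq:HS}:
\begin{align*}
I_\la(u+w)-I_\la(u)&\ge\frac12\|w\|^2-C\int|x|^{-s_2}(|u|+|w|)^{q-2}w^2\\
&\ge\frac12\|w\|^2-C(\|u\|+R)^{q-2}\big\|w/|x|\big\|_2^{2s_2/q}\,\|w\|^{2-2s_2/q}.
\end{align*}
As $0<s_2/q<1$, Young's inequality completes the proof.
\end{proof}

\section{A deformation estimate}\label{sec:def}

\begin{proposition}\label{prop:main}
There are constants $t_0,C_0,C>0$ and linear operators $T_t$ on $H^1_0(\Om)$, $0<t\le t_0$, such that for all $u\in H^1_0(\Om)$ and all $\la>0$,
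\begin{equation}\label{eq:near}
\|T_tu\|\le C\|u\|,\qquad\big\|(T_tu-u)/|x|\big\|_2\le Ct\|u\|,
\end{equation}
and
\begin{equation}\label{eq:main}
I_\la(T_tu)\le I_\la(u)+t\Big[c_p\big(D(u)-B(u)\big)+C_0B(u;\om)-\int\om\frac{u^2}{|x|^2}\Big]+Ct^2E(u).
\end{equation}
\end{proposition}

The operator $T_t$ will be a multiplier followed by a bent dilation. We begin with the dilation. Let
\[
X(x)=\zeta(x)\big(x-3K|x|^{1+\alpha}e_N\big),\qquad\varphi_t=\mathrm{id}+tX,\qquad S_tv=(1+t)^a\,v\circ\varphi_t .
\]

\begin{lemma}\label{lem:dil}
For small $t>0$, the operator $S_t$ maps $H^1_0(\Om)$ into itself, satisfies the bounds \eqref{eq:near}, and
\begin{equation}\label{eq:dil}
I_\la(S_tv)\le I_\la(v)-tc_p\la A(v)+C_1tE(v;\om)+Ct^2E(v).
\end{equation}
\end{lemma}

\begin{proof}
The field $X$ is $C^1$ with support in $B_r$. So for small $t$ the map $\varphi_t$ is a diffeomorphism of $\R^N$ that preserves $B_r$ and is the identity outside it. Let $x\in B_r\setminus\Om$, $\tau=t\zeta(x)\in[0,1]$ and $y=\varphi_t(x)$. Then $y'=(1+\tau)x'$, and \eqref{eq:h} gives
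\[
y_N\le(1+\tau)h(x')-3K\tau|x|^{1+\alpha}\le h(x')-2K\tau|x|^{1+\alpha}\le h(y').
\]
Thus $\varphi_t$ maps $\R^N\setminus\Om$ into itself, and $S_tv\in C^1_c(\Om)$ for $v\in C_c^\infty(\Om)$. By density, it suffices to prove the estimates for such $v$.

On all of $\R^N$ we have $|X-x|\le C\om|x|$ and $|\nabla X-\mathrm{Id}|\le C\om$. Hence, for $y=\varphi_t(x)$,
\[
\nabla\varphi_t(x)=(1+t)\big(\mathrm{Id}+O(t\om(y))\big),\qquad|y|=(1+t)|x|\big(1+O(t\om(y))\big).
\]
Changing variables from $x$ to $y$ and using \eqref{eq:exp}, we find
\begin{gather*}
D(S_tv)=D(v)+O(t)D(v;\om),\qquad B(S_tv)=B(v)+O(t)B(v;\om),\\
A(S_tv)=(1+t)^{-\theta}\big[A(v)+O(t)A(v;\om)\big].
\end{gather*}
This proves \eqref{eq:dil} and the first bound in \eqref{eq:near}. Since $|X|\le C|x|$, we also have
\[
\frac{|v\circ\varphi_t-v|}{|x|}\le C\int_0^t|\nabla v|\circ\varphi_\tau\,d\tau .
\]
The $L^2$ norm of the right-hand side is at most $Ct\|v\|$. The factor $(1+t)^a=1+O(t)$ is handled by Hardy's inequality, and the second bound follows.
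\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Set
\[
M=\frac{C_1+1}{\kappa_0},\qquad m=c_p-M\om,\qquad v=(1+tm)u,\qquad T_tu=S_tv,
\]
with $t$ so small that $|tm|\le\frac12$. The function $m$ is bounded and $\|mu\|\le C\|u\|$, so $T_t$ inherits \eqref{eq:near} from $S_t$. For the same reason,
\[
I_\la(v)=I_\la(u)+tI_\la'(u)[mu]+O(t^2)E(u),
\]
and each of $\la A(v)$, $E(v;\om)$ and $E(v)$ differs from its value at $u$ by $O(t)E(u)$. Substituting in \eqref{eq:dil} gives
\[
I_\la(T_tu)\le I_\la(u)+t\Big[c_p\big(I_\la'(u)u-\la A(u)\big)-MI_\la'(u)[\om u]+C_1E(u;\om)\Big]+Ct^2E(u).
\]
Here $I_\la'(u)u-\la A(u)=D(u)-B(u)$. Moreover $I_\la'(u)[\om u]=Q+\la A(u;\om)-B(u;\om)$, so Lemma \ref{lem:weight} and the choice of $M$ yield
\[
-MI_\la'(u)[\om u]+C_1E(u;\om)\le(M+C_1)B(u;\om)-\int\om\frac{u^2}{|x|^2}.
\]
This is \eqref{eq:main} with $C_0=M+C_1$.
\end{proof}

The following consequence is our substitute for the Ambrosetti--Rabinowitz condition.

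\begin{corollary}\label{cor:AR}
For each $\la>0$ there are $\kappa,C_2,L>0$ such that, for all small $t>0$ and all $u\in H^1_0(\Om)$,
\begin{equation}\label{eq:AR}
I_\la(T_tu)\le I_\la(u)+t\big[C_2(I_\la(u)+L)-\kappa\|u\|^2\big].
\end{equation}
\end{corollary}

\begin{proof}
We drop the argument $u$, and put $G=B+\la A$ and $8\kappa=c_p\min\{1-\frac2q,\frac2p\}$. From $D=2I_\la+\frac2qB-\frac2p\la A$ we get
\[
c_p(D-B)\le2c_pI_\la-8\kappa G,\qquad E\le2I_\la+2G .
\]
On a small ball about $0$ we have $C_0\om\le4\kappa$. On the rest of $\Om$, since $p>q$, the function $C_0\om|x|^{-s_2}u_+^q-4\kappa\la|x|^{-s_1}u_+^p$ is bounded above independently of $u$. Therefore $C_0B(u;\om)\le4\kappa G+C_\la$ for some $C_\la>0$, and the bracket in \eqref{eq:main} is at most
\[
2c_pI_\la-4\kappa G+C_\la\le(2c_p+4\kappa)I_\la+C_\la-2\kappa E .
\]
For small $t$ the last term of \eqref{eq:main} is at most $t\kappa E$. As $E\ge\|u\|^2$, we obtain \eqref{eq:AR} with $C_2=2c_p+4\kappa$ and $L=C_\la/C_2$.
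\end{proof}

\section{Existence for every \texorpdfstring{$\la>0$}{lambda>0}}\label{sec:exist}

In this section $\la>0$ is fixed, constants may depend on it, and the hypotheses of Theorem \ref{thm:main}(i) hold. Let $\mu$ be the best constant in
\[
\mu\Big(\int_{\R^N_+}|y|^{-s_2}|v|^q\Big)^{2/q}\le\int_{\R^N_+}|\nabla v|^2,\qquad v\in D^{1,2}_0(\R^N_+),
\]
and put $\ell_0=\mu^{q/(q-2)}$ and $\Theta=(\frac12-\frac1q)\ell_0$. By Egnell \cite{Eg} there is a positive extremal $W\in D^{1,2}_0(\R^N_+)$, which we normalize so that
\begin{equation}\label{eq:W}
-\Delta W=|y|^{-s_2}W^{q-1}\ \ \text{in}\ \R^N_+,\qquad\int_{\R^N_+}|\nabla W|^2=\int_{\R^N_+}|y|^{-s_2}W^q=\ell_0 .
\end{equation}
It is known \cite{GR1,GR2,HLW,LW} that $W$ is radial in $y'$ and that
\begin{equation}\label{eq:decay}
W\in C^1(\overline{\R^N_+}),\qquad W\le C(1+|y|)^{1-N},\qquad|\nabla W|\le C(1+|y|)^{-N}.
\end{equation}
(For the regularity and the symmetry see the appendices of \cite{GR2}. The decay follows from the regularity by a Kelvin transform, as in \cite[Section 3]{LL}.)

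With $L$ from Corollary \ref{cor:AR}, define
\begin{gather*}
\Gamma=\big\{\gamma\in C([0,1],H^1_0(\Om)):\gamma(0)=0,\ I_\la(\gamma(1))<-L\big\},\\
c=\inf_{\gamma\in\Gamma}\max_{[0,1]}I_\la\circ\gamma .
\end{gather*}

\begin{lemma}\label{lem:level}
The class $\Gamma$ is nonempty and $0<c<\Theta$.
\end{lemma}

\begin{proof}
Since $I_\la(u)\ge\frac12\|u\|^2-C\|u\|^q$, every path in $\Gamma$ crosses a fixed small sphere on which $I_\la$ has a positive lower bound. Thus $c>0$.

For small $\ep>0$ let $h_\ep(y')=h(\ep y')/\ep$ and $V_\ep(y)=\zeta(\ep y)W(y)$. Define $u_\ep\in H^1_0(\Om)$ by
\[
u_\ep\big(\ep(y+h_\ep(y')e_N)\big)=\ep^{-a}V_\ep(y),\qquad y\in\R^N_+,
\]
and $u_\ep=0$ elsewhere. By \eqref{eq:h}, both $|\nabla h_\ep|$ and $|h_\ep|/|y|$ are at most $\min\{K\ep^\alpha|y|^\alpha,\frac12\}$. A change of variables and \eqref{eq:exp} give $A(u_\ep)\le C\ep^\theta$ and
\[
D(u_\ep)=\int_{\R^N_+}|\nabla V_\ep-\partial_NV_\ep\nabla h_\ep|^2,\qquad B(u_\ep)=\int_{\R^N_+}|y+h_\ep e_N|^{-s_2}V_\ep^q .
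\]
By \eqref{eq:decay}, the functions $|\nabla V_\ep|^2$, $|\nabla W|^2$ and $|y|^{-s_2}W^q$ are $O(|y|^{-2N})$ at infinity, uniformly in $\ep$. So replacing $V_\ep$ by $W$ costs $O(\ep^N)$. Since $2\alpha<N$, Taylor's formula then gives
\begin{align*}
D(u_\ep)-\ell_0&=-2\int_{\R^N_+}\partial_NW\,\nabla W\cdot\nabla h_\ep+O(\ep^{2\alpha}),\\
B(u_\ep)-\ell_0&=\int_{\R^N_+}h_\ep\,\partial_N(|y|^{-s_2})\,W^q+O(\ep^{2\alpha}),
\end{align*}
and both differences are $O(\ep^\alpha)$. By \eqref{eq:W}, the field
\[
Y=h_\ep\Big[\partial_NW\,\nabla W-\Big(\frac12|\nabla W|^2-\frac1q|y|^{-s_2}W^q\Big)e_N\Big]
\]
satisfies
\[
\operatorname{div}Y=\partial_NW\,\nabla W\cdot\nabla h_\ep+\frac1qh_\ep\,\partial_N(|y|^{-s_2})\,W^q .
\]
It is continuous on $\overline{\R^N_+}$, is $O(|y|^{1-2N})$ at infinity, and has $Y_N=\frac12h_\ep|\partial_NW|^2$ on $\{y_N=0\}$. Hence, by the divergence theorem,
\begin{align*}
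\max_{s\ge0}\Big[\frac{s^2}2D(u_\ep)-\frac{s^q}qB(u_\ep)\Big]
&=\Big(\frac12-\frac1q\Big)D(u_\ep)^{\frac q{q-2}}B(u_\ep)^{-\frac2{q-2}}\\
&=\Theta+\frac12\big(D(u_\ep)-\ell_0\big)-\frac1q\big(B(u_\ep)-\ell_0\big)+O(\ep^{2\alpha})\\
&=\Theta+\frac12\int_{\R^{N-1}}h_\ep\,|\partial_NW(y',0)|^2\,dy'+O(\ep^{2\alpha}).
\end{align*}
By $(D_\alpha)$, dominated convergence and the symmetry of $W$, the last line equals $\Theta-b\ep^\alpha+o(\ep^\alpha)$, where
\[
b=-\frac12H_\alpha(0)\int_{\R^{N-1}}|y'|^{1+\alpha}|\partial_NW(y',0)|^2\,dy' .
\]
Hopf's lemma and $H_\alpha(0)<0$ show that $b>0$.

Choose $s_0>0$ with $(s_0^2/2-s_0^q/q)\ell_0<-L$. For small $\ep$, the path $s\mapsto ss_0u_\ep$ belongs to $\Gamma$, and along it
\[
I_\la\le\Theta-b\ep^\alpha+o(\ep^\alpha)+C\ep^\theta .
\]
Since $\theta>\alpha$, it follows that $c<\Theta$.
\end{proof}

\begin{lemma}\label{lem:ps}
The functional $I_\la$ has a bounded Palais--Smale sequence at the level $c$.
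\end{lemma}

\begin{proof}
We use the quantitative deformation lemma \cite[Lemma 2.3]{W} in the following form. Let $S\subset H^1_0(\Om)$ and $\ep>0$. Suppose that $\|I_\la'(u)\|\ge8\ep$ whenever $\operatorname{dist}(u,S)\le2$ and $|I_\la(u)-c|\le2\ep$. Then there is a continuous map $\eta$ of $H^1_0(\Om)$ into itself such that $I_\la\circ\eta\le I_\la$, $\eta(u)=u$ if $|I_\la(u)-c|>2\ep$, and $I_\la(\eta(u))\le c-\ep$ if $u\in S$ and $I_\la(u)\le c+\ep$.

For small $t\in(0,1)$, pick $\gamma\in\Gamma$ with $I_\la\circ\gamma\le c+t$. By \eqref{eq:AR}, $T_t$ does not increase $I_\la$ on $\{I_\la<-L\}$, so $T_t\gamma\in\Gamma$. Also by \eqref{eq:AR}, every $u$ on the path $\gamma$ satisfies
\[
I_\la(T_tu)\le c+t\big(C_3-\kappa\|u\|^2\big),\qquad C_3:=1+C_2(c+1+L).
\]
Thus $I_\la\le c+C_3t$ on the path $T_t\gamma$. In view of \eqref{eq:near}, all points of this path with $I_\la\ge c$ lie in a ball $S=\{\|u\|\le R\}$, where $R$ does not depend on $t$.

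Let $\ep=C_3t$, with $t$ so small that $2\ep<c$. If the hypothesis of the deformation lemma held, then $\eta\circ T_t\gamma$ would be a path in $\Gamma$ on which $I_\la<c$, contrary to the definition of $c$. So there is $u_t$ with
\[
\|u_t\|\le R+2,\qquad|I_\la(u_t)-c|\le2C_3t,\qquad\|I_\la'(u_t)\|<8C_3t .
\]
Now let $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $(u_n)$ be the sequence from Lemma \ref{lem:ps}. Along a subsequence it converges weakly to a critical point $u$ of $I_\la$, and it remains to show that $u\ne0$.

Suppose that $u=0$. Then $A(u_n)\to0$. Since $I_\la'(u_n)u_n\to0$, the sequences $D(u_n)$ and $B(u_n)$ have a common limit $\ell$, and $(\frac12-\frac1q)\ell=c>0$. Let $0<\delta<r$, and take $\chi\in C_c^\infty(B_\delta)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Because $q<\frac{2N}{N-2}$, Rellich's theorem gives $B(\chi u_n)\to\ell$ and $\limsup D(\chi u_n)\le\ell$. The substitution $x=y+h(y')e_N$ carries $\chi u_n$ into $D^{1,2}_0(\R^N_+)$, and it changes $D$ and $B$ by factors $1+O(\delta^\alpha)$. Hence $\mu\ell^{2/q}\le(1+C\delta^\alpha)\ell$. Letting $\delta\to0$, we get $\ell\ge\ell_0$, that is, $c\ge\Theta$. This contradicts Lemma \ref{lem:level}.
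\end{proof}

\section{Finiteness of \texorpdfstring{$\la^*$}{lambda*}}\label{sec:finite}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $\theta\le\alpha$, and let $u$ solve \eqref{eq:P}. By Lemma \ref{lem:crit} and \eqref{eq:near}, we have $I_\la(T_tu)\ge I_\la(u)-O(t^2)$ as $t\to0$, with a constant depending on $u$. So the bracket in \eqref{eq:main} is nonnegative. Testing the equation with $u$ gives $D(u)-B(u)=-\la A(u)$. Writing $\Phi=|x|^au$ and using \eqref{eq:exp}, we obtain
\[
c_p\la A(u)\le\int\om|x|^{-N}\big(C_0\Phi^q-\Phi^2\big),\qquad A(u)=\int|x|^{\theta-N}\Phi^p .
\]
Since $2<q<p$, there is $C_*>0$ such that $C_0z^q-z^2\le C_*z^p$ for all $z\ge0$. Since $\theta\le\alpha$ and $r\le1$, we have $\om\le|x|^\theta$. Therefore $c_p\la A(u)\le C_*A(u)$. As $A(u)>0$ and $C_*$ depends on neither $u$ nor $\la$, we conclude that $\la^*\le C_*/c_p$.
\end{proof}

\begin{remark}
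Condition $(D_\alpha)$ was used only to find the sign of $\int h_\ep|\partial_NW|^2\,dy'$. By Fatou's lemma, part (i) therefore remains true if $(D_\alpha)$ and $H_\alpha(0)<0$ are replaced by
\[
\limsup_{\rho\to0}\rho^{-1-\alpha}\int_{S^{N-2}}h(\rho\sigma)\,d\sigma<0 .
\]
With $|u|$ in place of $u_+$, the proof of (ii) also covers the sign-changing solutions treated in \cite{TL1}. Our argument does not give the pointwise bound of \cite[Proposition 3.1]{HL}, which is used there to study solutions as $\la\to\la^*$.
\end{remark}

\end{document}
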